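\documentclass[11pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cl}{\mathcal L}
\newcommand{\db}{\bar\partial_b}
\newcommand{\tcr}{T^{\operatorname{CR}}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Closed range and torsion]{Closed Range and Torsion on Compact
CR-manifolds of higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In CR-codimension $k\ge2$, closed range of the tangential Cauchy--Riemann
operator imposes local differential equations on the CR-structure, and it
fails for generic compact submanifolds. A minimal strictly pseudoconvex
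manifold of CR-dimension $n$ with closed range has $k\le n^2$. For $n\ge2$,
the only simply connected one with $k=n^2$ is $\SU(n+1)$. On hyperbolic
6-manifolds, closed range forces two torsion components of the Cartan
connection to vanish. For the deformations of $S^3\times S^3$ in $\C^4$ this
condition is also sufficient.
\end{abstract}

\maketitle

Function theory on a compact CR-manifold starts from the closed range of the
operator $\db$. This is the property which allows one to correct an
approximate CR-function to an exact one. In CR-codimension one it is well
understood. The range is closed on the boundaries of bounded pseudoconvex
domains in $\C^N$ \cite{Sha,BoSh,Koh} and on embedded pseudoconvex manifolds
of hypersurface type \cite{Nic,Bar}. For compact strictly pseudoconvex
manifolds, closed range is equivalent to embeddability \cite{BdM,Bur,Koh}, and
the local invariants of Cartan, Tanaka, Chern and Moser play no role. In higher
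codimension there are positive results under concavity assumptions \cite{HN}.
These never apply to the functions on a compact submanifold of $\C^N$, because
such a submanifold has strictly pseudoconvex points.

We show that in higher codimension the closed range is governed by the local
geometry. The general result, Theorem \ref{obstruction}, holds in all
dimensions and codimensions. It says that a certain cubic form vanishes along
the boundary of the cone of positive Levi forms. Consequently Kohn's theorem
fails on an open dense set of compact submanifolds in every codimension
$k\ge2$. It fails for all minimal submanifolds of CR-dimension $n$ and
codimension $k>n^2$.

The cubic form can be fully understood when there is a normal Cartan
connection. Schmalz and Slov\'ak constructed such connections in codimension
$n^2$ \cite{SS3} and on the hyperbolic 6-manifolds of codimension two
\cite{SS1}. In the first case the cubic form detects the entire harmonic
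curvature. This leads to Theorem \ref{maximal}, which characterizes the Shilov
boundary of a bounded symmetric domain by the spectral gap of its Kohn
Laplacian. In the second case it detects exactly the two torsion components
which obstruct the integrability of the almost product structure. We prove a
converse when the two resulting foliations split the underlying manifold
(Theorem \ref{twisted}). Near $S^3\times S^3$ the answer is then complete: the
range is closed if and only if the structure is embeddable and those two
components vanish (Theorem \ref{spheres}).

Section \ref{setup} contains the definitions and the precise statements. The
general obstruction is derived in Section \ref{discs} by restricting peak
functions to analytic discs. Sections \ref{free} and \ref{hyp} treat the two
parabolic geometries. The last section discusses related work and the cases
which remain open. The facts on families of Szeg\H o projections are collected
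in Appendix \ref{app}.

\section{CR-structures with closed range}\label{setup}

Throughout, $M$ is a smooth compact CR-manifold without boundary, of type
$(n,k)$ with $n\ge1$. Thus $\dim M=2n+k$ and
$\tcr M\otimes\C=T^{1,0}\oplus T^{0,1}$, where $T^{1,0}$ is involutive of rank
$n$. We call $M$ {\em minimal} at $p$ if no submanifold of smaller dimension
through $p$ has $\tcr M$ tangent to it at all of its points.

\subsection{The Levi form and the cubic form}
Let $\Sigma\subset T^*M$ be the annihilator of $\tcr M$. Each $\xi\in\Sigma_p$
has the hermitian Levi form
$$
\cl_\xi(Z,W)=i\xi([Z,\bar W])
$$
on $T^{1,0}_p$. The point $p$ is {\em strictly pseudoconvex} if some $\cl_\xi$
is positive definite. We call $M$ minimal, or strictly pseudoconvex, if all its
points are. If $M\subset\C^N$, then every point at which $|z|^2$ attains its
maximum on $M$ is strictly pseudoconvex.

For a vector $v$ in the null space of $\cl_\xi$ we put
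$$
c_\xi(v)=\xi([Z,[Z,\bar Z]]),
$$
where $Z$ is a section of $T^{1,0}$ with $Z(p)=v$. This does not depend on
$Z$. Indeed, if $f(p)=0$, then replacing $Z$ by $Z+fW$ changes the bracket at
$p$ by $(Zf)[W,\bar Z]+2(Z\bar f)[Z,\bar W]$ modulo $\tcr M\otimes\C$, and
$\xi$ annihilates both terms.

\subsection{Closed range}
We consider $\db$ on functions only, either on $C^\infty(M)$ or with its
maximal domain in $L^2(M)$. In both topologies, the range is closed if and only
if $\db g_j\to0$ implies that there are CR-functions $f_j$ with $g_j-f_j\to0$.
In $C^\infty$ this means that the Kohn--Rossi group $H^{0,1}(M)$ is Hausdorff.
In $L^2$ it means that $0$ is isolated in the spectrum of $\db^*\db$.

We say that {\em $M$ has closed range} if at least one of the following holds:
\begin{itemize}
\item the range of $\db$ is closed in $C^\infty$;
\item the range of $\db$ is closed in $L^2$, and $M$ is locally embeddable.
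\end{itemize}
In either case the open mapping theorem provides $C$ and $m$ such that
\begin{equation}\label{estimate}
\dist_{L^2}(g,\ker\db)\le C\|\db g\|_{C^m},\qquad g\in C^\infty(M).
\end{equation}

\begin{theorem}\label{obstruction}
Let $M$ have closed range and let $p$ be a strictly pseudoconvex point.
\begin{enumerate}
\item If $\xi\in\Sigma_p$ and $\cl_\xi$ is semidefinite, then $c_\xi$ vanishes
on the null space of $\cl_\xi$.
\item If $M$ is minimal at $p$, then $\xi\mapsto\cl_\xi$ is injective on
$\Sigma_p$. In particular $k\le n^2$.
\end{enumerate}
\end{theorem}

An embedding $M\subset\C^{n+k}$ is called {\em CR-generic} if its tangent
spaces span $\C^{n+k}$ over $\C$.

\begin{corollary}\label{generic}
On a compact minimal CR-submanifold of $\C^N$ with $k>n^2$, the range of $\db$
is closed neither in $L^2$ nor in $C^\infty$. For every $k\ge2$, the same is
true for a $C^3$-open and $C^\infty$-dense subset of the CR-generic embeddings
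of a compact manifold $M^{2n+k}$ into $\C^{n+k}$.
\end{corollary}

The bound $n^2$ is attained by the Stiefel manifold
$$
\mathcal S_n=\{U\in\C^{(n+1)\times n}:\ U^*U=I\}\cong\SU(n+1),
$$
which is the Shilov boundary of the symmetric domain $\{U^*U<I\}$.

\begin{theorem}\label{maximal}
Let $M$ be connected, minimal and strictly pseudoconvex, with
$k\ge\max(2,n^2)$. If $M$ has closed range, then $k=n^2$ and $M$ is locally
CR-equivalent to $\mathcal S_n$.

If moreover $\pi_1(M)$ is finite, then $M$ has closed range if and only if it
is the quotient of $\mathcal S_n$ by a finite group of CR-automorphisms acting
freely. The range is then closed in both topologies.
\end{theorem}

\subsection{Hyperbolic manifolds}
A CR-manifold of type $(2,2)$ is {\em hyperbolic} if, in a suitable basis at
each point, its Levi forms are the forms $a|v_1|^2+b|v_2|^2$ with
$(a,b)\in\R^2$. Such a manifold is strictly pseudoconvex. The two coordinate
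axes define a splitting $\tcr M=T^{\operatorname{CR},L}\oplus
T^{\operatorname{CR},R}$, locally and up to order. Adding to each summand the
brackets of its sections, we obtain two distributions $T^L$, $T^R$ of rank
three with $TM=T^L\oplus T^R$. This is the {\em almost product structure} of
\cite[Section 3]{SS1}. It is shown there that it is integrable if and only if
the torsion components
$$
\fg^L_{-2}\times\fg^L_{-1}\to\fg^R_{-2},\qquad
\fg^R_{-2}\times\fg^R_{-1}\to\fg^L_{-2}
$$
of the normal Cartan connection vanish. The leaves are then strictly
pseudoconvex CR-manifolds of dimension three.

We call a hyperbolic manifold a {\em twisted product} if $M=B_1\times B_2$ as a
smooth manifold, with connected factors, and $T^L=TB_1$, $T^R=TB_2$. The
CR-structure of a leaf may vary from leaf to leaf, see \ref{example}. We say
that the leaves have a {\em uniform gap} if, for a fixed metric on $M$, the
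estimate
\begin{equation}\label{gap}
\dist_{L^2}(g,\ker\db)\le C\|\db g\|_{L^2}
\end{equation}
holds on every leaf of both foliations with the same constant $C$.

\begin{theorem}\label{twisted}
Let $M$ be a compact hyperbolic CR-manifold.
\begin{enumerate}
\item If $M$ has closed range, then its almost product structure is
integrable.
\item If $M$ is a twisted product, then the range of $\db$ is closed in $L^2$
if and only if the leaves have a uniform gap. In this case the range is also
closed in $C^\infty$, and $M$ embeds into some $\C^N$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{spheres}
Consider a hyperbolic CR-structure on $M=S^3\times S^3$ such that $T^L$ is
transversal to all spheres $\{x\}\times S^3$ and $T^R$ is transversal to all
spheres $S^3\times\{y\}$. Then $M$ has closed range if and only if it embeds
into some $\C^N$ and its almost product structure is integrable. The range is
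then closed in both topologies.

In particular, for submanifolds of $\C^4$ which are $C^3$-close to the product
of the unit spheres, closed range in $L^2$, closed range in $C^\infty$, and
integrability of the almost product structure are equivalent.
\end{theorem}

\section{Peak functions and analytic discs}\label{discs}

\subsection{Normalized coordinates}\label{coordinates}
Fix $p\in M$. By formal integrability, there are smooth functions
$(z,w)\in\C^n\times\C^k$ near $p$, vanishing at $p$, such that $\db z$ and
$\db w$ vanish to infinite order at $p$ and $(z,w)$ embeds $M$ locally as a
graph $\Im w=\varphi(z,u)$, $u=\Re w$. If $M$ is locally embeddable at $p$, we
take these functions to be CR. A polynomial change of coordinates removes all
Taylor terms of $\varphi$ of degree at most three which do not contain both $z$
and $\bar z$, cf. \cite[Chapter IV]{BER}. Thus
\begin{equation}\label{normal}
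\varphi=h(z,\bar z)+2\Re b(z,z,\bar z)+O\bigl(|z|^2|u|+|(z,u)|^4\bigr).
\end{equation}
We identify $\xi\in\R^k$ with $\xi\cdot du\in\Sigma_p$.

Let $\partial_v=\sum v_j\partial/\partial z_j$. The $(1,0)$-field on the graph
which lies over $\partial_v$ is $Z=\partial_v+a\cdot\partial_u$, where
$a=i(1-i\varphi_u)^{-1}\partial_v\varphi$. Since $\varphi_u=O(2)$, and since
$a$ and $\partial_ua$ vanish at the origin, we have
$[Z,\bar Z]=(-2i\partial_v\bar\partial_v\varphi+O(2))\cdot\partial_u$.
Therefore
\begin{equation}\label{forms}
\cl_\xi(v,v)=2\,\xi\cdot h(v,\bar v),\qquad
c_\xi(v)=-4i\,\xi\cdot b(v,v,\bar v),
\end{equation}
the second formula for $v$ in the null space of $\cl_\xi$.

If $\cl_\xi$ is positive definite, we put
$$
\psi=i\xi\cdot w-\sum_l w_l^2,\qquad g_t=\chi e^{t\psi}.
$$
Here $\chi$ is a cut-off function with values in $[0,1]$, equal to one near
$p$. Its support is chosen so small that
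$\Re\psi\le-\operatorname{const}(|z|^2+|u|^2)$ on it, with a positive constant.
As $t\to\infty$, the forms $\db g_t$, $\db(z_jg_t)$ and $\db(w_lg_t)$ are
$O(t^{-\infty})$ in every $C^m$-norm. The next lemma is the argument of Boutet
de Monvel \cite{BdM}.

\begin{lemma}\label{embedding}
If the range of $\db$ is closed in $C^\infty$, then $M$ is locally embeddable
at each strictly pseudoconvex point. If all points are strictly pseudoconvex,
then $M$ embeds into some $\C^N$.
\end{lemma}

\begin{proof}
The functions $g_t$, $z_jg_t$, $w_lg_t$ differ from global CR-functions by
terms which tend to zero in $C^\infty$. The differentials of $z_jg_t$ and
$w_lg_t$ at $p$ are $dz_j$ and $dw_l$. So, for large $t$, the corrected
functions embed a neighborhood of $p$. The corrected $g_t$ separate $p$ from
any other given point. By compactness, finitely many such functions give a
global embedding.
\end{proof}

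\subsection{Attached discs}\label{attached}
Assume now that $(z,w)$ are CR-functions. By a {\em disc} we mean a map $A$ of
the closed unit disc into $\C^{n+k}$, of class $C^{1,1/2}$ and holomorphic
inside, which sends the unit circle into $M$. We write
$A'=\frac{d}{d\theta}A(e^{i\theta})|_{\theta=0}$. Three standard facts will be
used.

(a) Small discs are the solutions of Bishop's equation
$u=u(1)-\mathcal T\varphi(z,u)$, where $\mathcal T$ is the harmonic conjugation
normalized to vanish at $1$. The holomorphic function $z(\zeta)$ and the value
$u(1)$ can be prescribed, and the solution depends on them in a $C^1$ way
\cite[Chapters VI, VIII]{BER}.

(b) There is a neighborhood $U$ of $p$ such that every CR-function in $L^2(M)$
is a limit in $L^2(U)$ of holomorphic polynomials. This is the $L^2$ version of
the Baouendi--Treves theorem \cite[Chapter II]{BCH}.

(c) If $M$ is minimal at $p$, then the vectors $A'$ of arbitrarily small discs
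with $A(1)=p$ span $T_pM/\tcr_pM$. This is due to Tumanov \cite{Tum}, see also
\cite[Chapter VIII]{BER}.

Let $A$ be a small disc with $A(1)=p$. Adding a constant to its $z$-component
and changing $u(1)$, we obtain discs $A_q$ with $A_q(1)=q$ and $A_p=A$. If $A$
is constant, then $A_q\equiv q$. Hence there are $\varepsilon_0>0$ and a
coordinate ball $Q\subset M$ around $p$ with the following property. Whenever
$\|A\|<\varepsilon_0$ and $|\zeta|=1$, the map $q\mapsto A_q(\zeta)$ sends $Q$
into $U$, and its differential is within $1/2$ of the identity. It follows that
\begin{equation}\label{fubini}
\int_Q\|f\circ A_q\|^2_{L^2(S^1)}\,dq\le C\|f\|^2_{L^2(U)}.
\end{equation}
Together with (b), this shows that for each CR-function $f\in L^2(M)$ the
composition $f\circ A_q$ belongs to the Hardy space of the unit disc for almost
all $q$.

\begin{lemma}\label{key}
Let $M$ have closed range and let $p$ be strictly pseudoconvex. Then
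$\xi(A')\ge0$ for every disc with $A(1)=p$, $\|A\|<\varepsilon_0$, and every
$\xi\in\Sigma_p$ with $\cl_\xi\ge0$.
\end{lemma}

\begin{proof}
By Lemma \ref{embedding} or by assumption, $M$ is locally embeddable at $p$, so
\ref{attached} applies. Since $p$ is strictly pseudoconvex, $\xi$ is a limit of
covectors with positive definite Levi form. We may therefore assume
$\cl_\xi>0$.

Now $\psi$ is CR and $\db g_t=e^{t\psi}\db\chi$ decays exponentially. By
(\ref{estimate}) there are $\delta>0$ and CR-functions $f_t\in L^2(M)$,
$t=1,2,\dots$, with $\|f_t-g_t\|_{L^2}=O(e^{-3\delta t})$. By (\ref{fubini}),
the sum $\sum_te^{4\delta t}\|(f_t-g_t)\circ A_q\|^2$ is integrable over $Q$.
So, for almost every $q$, all $f_t\circ A_q$ lie in the Hardy space and
$$
\|(f_t-g_t)\circ A_q\|_{L^2(S^1)}=O(e^{-2\delta t}).
$$
As $|g_t|\le1$, the sequence $f_t\circ A_q$ is bounded in the Hardy space.

Choose an arc $I$ around $1$ on which $\chi\circ A_q=1$ for all $q$ near $p$.
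Let $\Lambda>0$ be an upper bound for $\Re\psi$ on these discs. The holomorphic
functions
$$
F_t=f_t\circ A_q-e^{t\psi\circ A_q}
$$
are $O(e^{-2\delta t})$ in $L^2(I)$ and $O(e^{\Lambda t})$ in $L^2(S^1)$. Let
$m(r)$ be the harmonic measure of $I$ at $r\in(0,1)$. The Poisson integral of
$\log|F_t|$ majorizes $\log|F_t(r)|$. Applying Jensen's inequality on $I$ and
on its complement, we obtain
$$
\log|F_t(r)|\le t\bigl(-2\delta m(r)+\Lambda(1-m(r))\bigr)+C_{q,r}.
$$
The coefficient of $t$ is negative for $r_0<r<1$, where $r_0$ does not depend
on $q$. For such $r$ the sequence $e^{t\psi(A_q(r))}$ is therefore bounded, and
so $\Re\psi(A_q(r))\le0$. Letting $q\to p$ we get $\Re\psi(A(r))\le0$. Since
$\psi(A(1))=0$, the Cauchy--Riemann equations yield
$$
0\le\partial_r\Re(\psi\circ A)(1)=\partial_\theta\Im(\psi\circ A)(1)=\xi(A').
\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{obstruction}}
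We may assume $\cl_\xi\ge0$. Let $v$ be a null vector of $\cl_\xi$, and consider
the disc with $A(1)=p$ and $z(\zeta)=\varepsilon(1-\zeta)v$. Bishop's equation
gives $\|u\|_{C^{1,1/2}}=O(\varepsilon^2)$, hence
$|u(\zeta)|\le C\varepsilon^2|1-\zeta|$. By (\ref{normal}), on the unit circle
$$
\xi\cdot\Im w=|1-\zeta|^2\Bigl(2\varepsilon^3
\Re\bigl((1-\zeta)\,\xi\cdot b(v,v,\bar v)\bigr)+O(\varepsilon^4)\Bigr).
$$
Differentiating the Poisson integral at $1$, we find
$$
\xi(A')=-\partial_r(\xi\cdot\Im w)(1)
=\frac1\pi\int_0^{2\pi}\frac{\xi\cdot\Im w(e^{i\theta})}{|1-e^{i\theta}|^2}
\,d\theta
=4\varepsilon^3\Re\bigl(\xi\cdot b(v,v,\bar v)\bigr)+O(\varepsilon^4).
$$
Thus $\Re(\xi\cdot b(v,v,\bar v))\ge0$ by Lemma \ref{key}. The same holds for
$e^{i\alpha}v$ with any real $\alpha$, and so $\xi\cdot b(v,v,\bar v)=0$. By
(\ref{forms}) this proves (1).

If $\cl_\eta=0$, then Lemma \ref{key} applies to both $\eta$ and $-\eta$. Hence
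$\eta(A')=0$ for all small discs with $A(1)=p$. At a minimal point this forces
$\eta=0$, by \ref{attached}(c). The hermitian forms on $\C^n$ form a space of
dimension $n^2$, and (2) follows. \qed

\subsection{Proof of Corollary \ref{generic}}
A compact submanifold has a strictly pseudoconvex point $p$, so the first claim
follows from Theorem \ref{obstruction}(2).

Let $k\ge2$ and choose $\xi_1\in\Sigma_p$ with $\cl_{\xi_1}>0$. The set
$\Sigma_p\setminus\{0\}$ is connected and contains $-\xi_1$. So it contains
some $\xi_0$ for which $\cl_{\xi_0}\ge0$ is singular. We may assume that the
$z_1$-axis lies in the null space. Take $\eta\in\R^k$ with $\xi_0\cdot\eta=1$
and add
$$
\varepsilon\bigl(|z_2|^2+\dots+|z_n|^2+\Re(z_1^2\bar z_1)\bigr)\eta
$$
to $\varphi$, with a cut-off near $p$. For all sufficiently small
$\varepsilon>0$, the form $\cl_{\xi_1}$ stays positive, the null space of
$\cl_{\xi_0}\ge0$ is exactly the $z_1$-axis, and $c_{\xi_0}\ne0$ on it.

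This situation persists under $C^3$-small perturbations. Indeed, if we continue
$\xi_0$ and $\xi_1$ to the perturbed manifold, then the least eigenvalue of the
Levi form of $\xi_0+s\xi_1$ vanishes for some small $s$. Its null line is close
to the original one, and the cubic form depends continuously on the 3-jet of
the embedding. Now apply Theorem \ref{obstruction}(1). \qed

\section{The structures of maximal codimension}\label{free}

\subsection{The Cartan connection}\label{connection}
Let $n\ge2$ and suppose that $\xi\mapsto\cl_\xi$ is bijective at each point.
These are the free CR-distributions of \cite{SS3}. We use Theorem 1 of that
paper, which builds on the general theory in \cite{CS}, in the following form.

The manifold carries a regular normal Cartan connection $\omega$ of type
$(G,P)$, where $G=\operatorname{PSU}(n+1,n)$ and $P$ is the stabilizer of an
isotropic $n$-plane. Such planes are the graphs of the isometries
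$\C^n\to\C^{n+1}$, so $G/P=\mathcal S_n$. With $V=\C^n$ we have
$$
\fg_{-1}\otimes\C=V\oplus\bar V,\qquad\fg_{-2}\otimes\C=V\otimes\bar V,\qquad
[X,\bar Y]=X\otimes\bar Y.
$$
Let $\tau:V\otimes(V\otimes\bar V)\to V\otimes\bar V$ be the corresponding
component of the curvature $\kappa$. It has homogeneity one and takes values in
$$
\mathbb W=(S^2V^*\otimes V)_0\otimes(\bar V^*\otimes\bar V)_0,
$$
where the subscript denotes the trace-free part. Since $T^{1,0}$ is involutive,
$\tau$ and its conjugate form the entire harmonic curvature. Thus $M$ is
locally equivalent to $\mathcal S_n$ if and only if $\tau=0$.

\begin{lemma}\label{flat}
If $c_\xi=0$ whenever $\cl_\xi$ is semidefinite, then $\tau=0$.
\end{lemma}

\begin{proof}
Fix $p$ and a frame over $p$. Pull $\omega$ back along a local section through
this frame, chosen so that the resulting form $\alpha$ has vanishing
$\mathfrak p$-component at $p$. The structure equation reads
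$$
\alpha([Y_1,Y_2])=Y_1\alpha(Y_2)-Y_2\alpha(Y_1)+[\alpha(Y_1),\alpha(Y_2)]
-\kappa(\alpha(Y_1),\alpha(Y_2)).
$$
For $X\in V$, let $Z$ be the section of $T^{1,0}$ whose $\fg_-$-component is
constantly equal to $X$. By regularity, the $\fg_-$-component of
$\alpha([Z,\bar Z])$ is $X\otimes\bar X+\beta$, where the function $\beta$ has
values in $V\oplus\bar V$. A second application of the structure equation gives
$$
\alpha_{-2}([Z,[Z,\bar Z]])(p)=[X,\beta(p)]-\tau(X,X\otimes\bar X).
$$
The first term lies in $X\otimes\bar V$. The semidefinite forms with $X$ in
their null space span, over $\C$, the annihilator of
$X\otimes\bar V+V\otimes\bar X$. So our assumption says that
\begin{equation}\label{condition}
\tau(X,X\otimes\bar X)\in X\otimes\bar V+V\otimes\bar X
\qquad\text{for all }X\in V.
\end{equation}

The elements of $\mathbb W$ which satisfy (\ref{condition}) form a complex
$\operatorname{GL}(V)$-submodule. The module $\mathbb W$ is irreducible,
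being the tensor product of an irreducible holomorphic and an irreducible
antiholomorphic module. It is therefore enough to find one element which
violates (\ref{condition}). Choose non-zero $a\in V^*$ and $e\in V$ with
$a(e)=0$. Then $(a^2\otimes e)\otimes(\bar a\otimes\bar e)$ belongs to
$\mathbb W$. If $a(X)=1$, its value on $(X,X\otimes\bar X)$ is
$e\otimes\bar e$. This violates (\ref{condition}), because $e$ is not
proportional to $X$.
\end{proof}

\begin{lemma}\label{model}
On $\mathcal S_n$ the range of $\db$ is closed in $L^2$ and in $C^\infty$.
\end{lemma}

\begin{proof}
Put $N=n+1$ and identify $\SU(N)$ with $\mathcal S_n$ by taking the first $n$
columns. Then $T^{0,1}$ is spanned by the left invariant fields given by the
elementary matrices $E_{jN}$, $j\le n$, and $\db^*\db=\sum_jE_{Nj}E_{jN}$.
Extend an irreducible representation of $\SU(N)$ to $\operatorname{U}(N)$. With
the Casimir operators $C_m=\sum_{i,j\le m}E_{ij}E_{ji}$ we have
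$$
2\,\db^*\db=C_N-C_n-E_{NN}^2-\sum_{j\le n}(E_{jj}-E_{NN}).
$$
The right hand side acts by an integer on each irreducible submodule for
$\operatorname{U}(n)\times\operatorname{U}(1)$. By the Peter--Weyl theorem, the
non-zero spectrum of $\db^*\db$ is bounded below by $1/2$. All operators
involved commute with the bi-invariant Laplacian, so the same gap holds in
every Sobolev norm.
\end{proof}

\subsection{Proof of Theorem \ref{maximal}}
Let $M$ have closed range. By Theorem \ref{obstruction}(2), the map
$\xi\mapsto\cl_\xi$ is everywhere bijective, $k=n^2$, and hence $n\ge2$. By
Theorem \ref{obstruction}(1) and Lemma \ref{flat}, the Cartan connection is
flat. If $\pi_1(M)$ is finite, the developing map is a local diffeomorphism
from the compact universal cover of $M$ to the simply connected manifold
$\mathcal S_n$. So it is a CR-diffeomorphism.

Conversely, Lemma \ref{model} passes to finite quotients by averaging the
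approximating CR-functions over the group. \qed

\section{The hyperbolic structures}\label{hyp}

We first interpret the cubic form in codimension two, for any CR-dimension.

\begin{lemma}\label{foliation}
Let $k=2$. On an open set of strictly pseudoconvex points, let $\theta$ be a
nowhere vanishing section of $\Sigma$ such that the null spaces of $\cl_\theta$
form a bundle $\mathcal N$ of rank $m\ge1$. If $c_\theta=0$, then
$\mathcal N+\bar{\mathcal N}+[\mathcal N,\bar{\mathcal N}]$ is the complexified
Cauchy characteristic distribution of $\ker\theta$. It has rank $2m+1$ and is
involutive.
\end{lemma}

\begin{proof}
Let $Z$ be a nowhere vanishing local section of $\mathcal N$. The field
$i[Z,\bar Z]$ lies in $\ker\theta$. By strict pseudoconvexity it spans the line
bundle $\ker\theta/\tcr M$. The form $d\theta(Z,\cdot)$ vanishes on $\tcr M$ by
the definition of $\mathcal N$, and on $[Z,\bar Z]$ because $c_\theta=0$. So
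$Z$, $\bar Z$, and hence $[Z,\bar Z]$, are Cauchy characteristics of
$\ker\theta$. The characteristic vectors in $\tcr M\otimes\C$ all belong to
$\mathcal N\oplus\bar{\mathcal N}$. This determines the characteristic
distribution, which is involutive since its rank is constant.
\end{proof}

On a hyperbolic manifold we apply this to the two local sections of $\Sigma$
with Levi forms $|v_2|^2$ and $|v_1|^2$. The characteristic distributions are
$T^L$ and $T^R$. Thus Theorem \ref{twisted}(1) follows from Theorem
\ref{obstruction}(1). Conversely, if $T^L$ and $T^R$ are involutive, then both
cubic forms vanish and the lemma applies.

\subsection{Twisted products}\label{products}
Let $M=B_1\times B_2$ be a twisted product. By Lemma \ref{foliation}, the
bundles $T^{\operatorname{CR},L}$ and $T^{\operatorname{CR},R}$ are pulled back
from contact structures on $B_1$ and $B_2$. Fix a point $(x_0,y_0)$, and let
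$Z_1$, $Z_2$ be local $(1,0)$-frames of the two leaves through it. Then
$T^{0,1}$ is spanned by
$$
D_1=\bar Z_1+\mu(x,y)Z_1,\qquad D_2=\bar Z_2+\nu(x,y)Z_2,\qquad
|\mu|,|\nu|<1.
$$
Globally, $D_j$ takes values in a line bundle pulled back from $B_j$. Operators
along the other factor act on its sections in the obvious way, and we suppress
these bundles in the notation. The bracket
$[D_1,D_2]=(D_1\nu)Z_2-(D_2\mu)Z_1$ has to lie in $T^{0,1}$. Therefore
\begin{equation}\label{commute}
D_2\mu=0,\qquad D_1\nu=0,\qquad[D_1,D_2]=0.
\end{equation}

We view $D_1$ as a family of operators $D_1(y)$ on $B_1$ and use the Heisenberg
calculus $\Psi^m(B_1)$, see Appendix \ref{app}. The idea is to project
alternately onto $\ker D_1$ and $\ker D_2$. The orthogonal projections are not
suitable for this, since their symbols do not depend holomorphically on $\mu$
and $\nu$. We use oblique projections instead.

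Let $S(y)$ be the approximate Szeg\H o projections from \ref{calculus}, and put
$$
\tilde P(y)=S(y)\,(1-|\mu|^2)^{-1/2}\,S(y_0).
$$
Then $D_1(y)\tilde P(y)$ is smoothing. By (\ref{vacuum}), the principal symbol
is
\begin{equation}\label{symbol}
\sigma_+(\tilde P)=\langle\,\cdot\,,e_0\rangle\,e_\mu,\qquad
\sigma_-(\tilde P)=0,
\end{equation}
and it is holomorphic in $\mu$.

\begin{lemma}\label{commutator}
Let $P(y)\in\Psi^0(B_1)$ be any smooth family with the symbol (\ref{symbol}).
Then $[D_2,P]$ is a finite sum of operators $WC$, where $C(y)$ is a smooth
family in $\Psi^{-1}(B_1)$ and $W$ is a differential operator on $B_2$ of
Heisenberg order at most one.
\end{lemma}

\begin{proof}
Denote the derivatives of the family by $\bar Z_2(P)$ and $Z_2(P)$. Locally in
$y$,
$$
[D_2,P]=\bigl(\bar Z_2(P)+\nu Z_2(P)\bigr)+[\nu,P]Z_2.
$$
The first summand has the symbol $(D_2\mu)\,\partial_\mu\sigma(P)$, which
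vanishes by (\ref{commute}). The symbol of $[\nu,P]$ vanishes because functions
have scalar symbols. So both are smooth families in $\Psi^{-1}(B_1)$. Moving
$Z_2$ to the left adds one more such family. A partition of unity on $B_2$
completes the proof.
\end{proof}

\subsection{The uniform gap is sufficient}\label{sufficient}
Assume (\ref{gap}). By Lemma \ref{family}, the orthogonal projections $\Pi(y)$
onto $\ker D_1(y)$ form a smooth family in $\Psi^0(B_1)$ with the same symbol
as $S(y)$, and $1-\Pi=GD_1$ with a smooth family $G(y)\in\Psi^{-1}(B_1)$. We
define
$$
P_1=\Pi+\Pi\tilde P(1-\Pi),\qquad G_1=(1-P_1)G.
$$
Then $P_1$ is a projection onto $\ker D_1$. It has the symbol (\ref{symbol}),
because $\sigma(\Pi)$ and $\sigma(\tilde P)$ are projections with the same
range. We construct $P_2$ and $G_2$ along $B_2$ in the same way. Thus
\begin{equation}\label{homotopy}
D_jP_j=0,\qquad1-P_j=G_jD_j,\qquad j=1,2.
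\end{equation}

For $a,b\ge0$, let $H^{a,b}$ be the Hilbert tensor product of the Sobolev
spaces $H^a(B_1)$ and $H^b(B_2)$. A smooth family of bounded operators
$H^a(B_1)\to H^{a'}(B_1)$ maps $H^{a,b}$ to $H^{a',b}$. This is the Leibniz
rule for integral $b$, and it follows by interpolation in general. For $W$ as
in Lemma \ref{commutator}, $G_2W$ is a smooth family in $\Psi^0(B_2)$. Hence
the operators
$$
K_2=G_2[D_2,P_1]:H^{a,b}\to H^{a+1/2,b},\qquad
K_1=G_1[D_1,P_2]:H^{a,b}\to H^{a,b+1/2}
$$
are bounded. Their product $K=K_2K_1$ gains regularity in both factors, so it
is compact on every $H^{s,s}$.

By (\ref{commute}), $D_1$ preserves $\ker D_2$, that is $[D_1,P_2]P_2=0$. If
$D_1f=0$, we conclude that
$$
(1-P_1)P_2f=G_1[D_1,P_2]f=K_1(1-P_2)f.
$$
The same identity with the indices exchanged applies to $P_2f\in\ker D_2$. It
gives $(1-P_2)P_1P_2f=K(1-P_2)f$. Since $P_1f=f$, we can write this as
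\begin{equation}\label{fredholm}
(1-P_2)P_1v=v-Kv\qquad\text{for }v=(1-P_2)f,\quad f\in\ker D_1.
\end{equation}

Let $\mathcal E$ be $L^2(M)$ or $C^\infty(M)$. Let $\Delta$ be the restriction
of $1-P_2$ to $\mathcal E\cap\ker D_1$, and let $\mathcal V$ be the closure of
its range in $\mathcal E$. The kernel of $\Delta$ consists of the CR-functions
in $\mathcal E$. By continuity, (\ref{fredholm}) gives $\Delta P_1=1-K$ on
$\mathcal V$. So $K$ preserves $\mathcal V$, and the range of $\Delta$ contains
$(1-K)\mathcal V$.

We claim that $(1-K)\mathcal V$ is closed and of finite codimension in
$\mathcal V$. For $L^2$ this is the Fredholm alternative. For $C^\infty$, let
$\mathcal V_s$ be the closure of $\mathcal V$ in $H^{s,s}$, so that
$\mathcal V=\bigcap\mathcal V_s$. On each $\mathcal V_s$ the operator $1-K$ is
Fredholm of index zero. Its kernels decrease with $s$, so they are constant for
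$s\ge s_0$. The annihilators of the ranges then have constant dimension. As
$\mathcal V_s$ is dense in $\mathcal V_{s_0}$, restriction identifies these
annihilators. Suppose now that $v=(1-K)w$ with $v\in\mathcal V$ and
$w\in\mathcal V_{s_0}$. Then the equation is solvable in every $\mathcal V_s$,
and $w\in\mathcal V_s$ because the kernels agree. Thus
$(1-K)\mathcal V=\mathcal V\cap(1-K)\mathcal V_{s_0}$, which proves the claim.
It follows that the range of $\Delta$ is closed.

Finally, let $\db g_j\to0$ in $\mathcal E$. By (\ref{homotopy}), $(1-P_1)g_j$
and $(1-P_2)g_j$ tend to zero, and hence so does $\Delta P_1g_j$. The open
mapping theorem provides $f_j\in\ker\Delta$ with $P_1g_j-f_j\to0$. Then
$g_j-f_j\to0$. So the range of $\db$ is closed in both topologies, and $M$ is
embeddable by Lemma \ref{embedding}.

\subsection{The uniform gap is necessary}
Assume that $\dist(f,\ker\db)\le C\|\db f\|$ holds in $L^2(M)$, and fix
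$x_1\in B_1$. Let $\phi_j$ be the peak functions of \ref{coordinates} for the
structure $D_1(y_0)$ on $B_1$ at $x_1$, normalized in $L^2$. They concentrate
at $x_1$, so they tend weakly to zero, and $D_1(y_0)\phi_j\to0$. By
(\ref{parametrix}) we have $S(y_0)\phi_j-\phi_j\to0$. The operator
$S(y_0)\tilde P(y)S(y_0)-S(y_0)$ has vanishing symbol, so it is compact. Hence
$\langle\tilde P(y)\phi_j,\phi_j\rangle\to1$, uniformly in $y$.

Given $g\in C^\infty(B_2)$, put $g_j=\tilde P(\phi_j\otimes g)$. Then
$D_1g_j\to0$. Lemma \ref{commutator} shows that
$[D_2,\tilde P](\phi_j\otimes g)\to0$. So there are CR-functions
$f_j\in L^2(M)$ with
$$
\limsup\|f_j-g_j\|\le C\limsup\|\tilde P(\phi_jD_2g)\|\le C'\|D_2(x_1)g\|,
$$
where $C'$ is independent of $x_1$ and $g$. Consider the functions
$$
h_j(y)=\int_{B_1}f_j(x,y)\overline{\phi_j(x)}\,dx.
$$
A subsequence converges weakly in $L^2(B_2)$ to a function $h$ with
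$\|h-g\|\le C'\|D_2(x_1)g\|$. Since $D_2f_j=0$, we have
$$
D_2(x_1)h_j=\int_{B_1}\bigl(\nu(x_1,y)-\nu(x,y)\bigr)Z_2f_j(x,y)\,
\overline{\phi_j(x)}\,dx.
$$
Pair this with a test function in $y$ and move $Z_2$ away from $f_j$. The
resulting factor is $O(\dist(x,x_1))$, so the pairing tends to zero. Hence
$D_2(x_1)h=0$. This is (\ref{gap}) for the leaves $\{x_1\}\times B_2$, and the
other family is treated in the same way. The proof of Theorem \ref{twisted} is
complete. \qed

\medskip
For spherical leaves, the uniform gap follows from the work of Epstein and
Eliashberg. The perturbation argument in the next proof goes back to
\cite{BE,Ep1}.

\begin{lemma}\label{index}
Let $D(y)$ be a smooth compact family of embeddable strictly pseudoconvex
CR-structures on $S^3$ with a fixed contact structure. Then (\ref{gap}) holds
with a constant independent of $y$.
\end{lemma}

\begin{proof}
It suffices to work near a given parameter $y_0$. The operator $D(y_0)$ has
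closed range by \cite{Koh}. Let $\Pi$ and $G$ be the operators which Lemma
\ref{family} assigns to this single structure. By \cite[Theorem 13]{Ep2}, the
map $\Pi:\ker D(y)\to\ker D(y_0)$ is Fredholm, and its index is, up to sign,
the difference of the values of
$$
\dim H^{0,1}(X)+\tfrac14\bigl(\operatorname{sign}(X)+\chi(X)\bigr)
$$
on strictly pseudoconvex complex surfaces $X$ bounded by the two structures.
Take for $X$ the minimal resolution of the normal Stein filling. It can be
deformed to a Stein domain \cite{BdO}, so it is diffeomorphic to a ball
\cite{Eli}. Thus $X$ contains no exceptional curves and is itself Stein. The
displayed number is therefore $1/4$ for both structures, and the index is zero.

The bounded operator $R(y)=1+G(D(y)-D(y_0))$ is close to the identity for $y$
near $y_0$, and
$$
R(y)g=\Pi g+GD(y)g.
$$
So $\Pi$ is injective on $\ker D(y)$. As its index is zero, it maps $\ker D(y)$
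onto $\ker D(y_0)$. Given $g$, choose $f\in\ker D(y)$ with $\Pi f=\Pi g$. Then
$g-f=R(y)^{-1}GD(y)g$, which is the required estimate.
\end{proof}

\subsection{Proof of Theorem \ref{spheres}}
Suppose first that the almost product structure is integrable. The foliation
$T^L$ is transversal to the compact fibres of the first projection. By
Ehresmann's theorem each leaf covers the base $S^3$, so it is a section. Thus
the leaves are the fibres of a submersion $M\to\{x_0\}\times S^3$. The same
applies to $T^R$. The two submersions define a local diffeomorphism
$M\to S^3\times S^3$, which must be a diffeomorphism. So $M$ is a twisted
product of two spheres.

If $M$ has closed range, then the almost product structure is integrable by
Theorem \ref{twisted}(1). Embeddability follows from Lemma \ref{embedding} in
the $C^\infty$ case and from Theorem \ref{twisted}(2) in the $L^2$ case.
Conversely, if $M$ is embeddable and the almost product structure is
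integrable, then all leaves are embeddable. Lemma \ref{index} and Theorem
\ref{twisted}(2) show that the range is closed in both topologies.

For the last assertion, note that hyperbolicity is an open condition and that
$T^L$, $T^R$ depend continuously on the 3-jet of the embedding. \qed

\subsection{Examples which are not products}\label{example}
On $S^3\subset\C^2$ let
$\bar Z=x_2\partial_{\bar x_1}-x_1\partial_{\bar x_2}$. This field raises the
weight under the Hopf circle action by two, and $Z$ lowers it by two. Let
$\gamma\ne0$ be any smooth function of weight four, for instance $x_1^4$. For
small $\varepsilon\ne0$, the fields
$$
D_1=\bar Z_x+\varepsilon y_1\gamma(x)Z_x,\qquad D_2=\bar Z_y
$$
commute and define a twisted product. It is not locally a product of
CR-manifolds, since $\mu$ depends on $y$.

The operator $\bar Z$, from weight one to weight three, is an elliptic operator
between line bundles over $S^2$. It is surjective, with kernel spanned by
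$x_1,x_2$. So for small $\lambda\in\C$ the kernel of $\bar Z+\lambda\gamma Z$
in weight one has a basis $f_j(\lambda,x)$, holomorphic in $\lambda$, with
$f_j(0,x)=x_j$. The functions $f_j(\varepsilon y_1,x)$ and $y_j$ embed our
structure into $\C^4$, close to the product of the unit spheres. By Theorem
\ref{spheres}, all these submanifolds have closed range.

\section{Final remarks and conclusions}

\subsection{Relation to other results}
Brinkschulte, Hill and Nacinovich \cite{BHN} used Boutet de Monvel's
construction in arbitrary codimension to prove that certain Kohn--Rossi groups
are infinite dimensional or not Hausdorff. Their hypotheses concern the
signature of a non-degenerate Levi form. Theorem \ref{spheres} shows that no
condition on the Levi forms alone can decide whether the range is closed.
Embedding theorems in higher codimension were obtained in the presence of
transversal group actions in \cite{FHH,HY}. The effect of cubic terms on the
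directions of CR-extension is classical, see e.g. \cite{BoPi}. The new point in
Section \ref{discs} is that closed range confines all these directions to the
closed convex cone generated by the vector valued Levi form.

It was asserted in \cite{SS1} that an embedded hyperbolic manifold with
integrable almost product structure is locally a product. This relied on the
automatic vanishing of further torsion components, a claim which the authors
corrected in \cite{SS2}. We do not use it. The examples in \ref{example} show
that those further components are compatible with closed range.

On the elliptic manifolds of \cite{SS1}, every non-zero Levi form is
indefinite. They are pseudoconcave, so $\db$ is subelliptic on functions and
its range is always closed \cite{HN}.

\subsection{Tight immersions}
Our results were suggested by an analogy with real submanifolds. A compact
submanifold of Euclidean space has the two-piece property when every
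non-degenerate local maximum of a height function is a global one. Closed range
has a similar effect on holomorphic peak functions. The inequality $k\le n^2$
corresponds to Kuiper's bound $n(n+1)/2$ for the codimension of a substantial
tight immersion \cite{Kui}. Theorem \ref{maximal} corresponds to the
characterization of the Veronese manifold by Kuiper, Little and Pohl \cite{LP}.

\subsection{Open cases}
Our necessary conditions require no topological assumptions, but the converse
statements do. We have not decided which flat manifolds of type $(n,n^2)$ with
infinite fundamental group have closed range. Nor have we decided this for the
hyperbolic manifolds whose two foliations do not form a twisted product. It
would also be interesting to know whether a simply connected compact hyperbolic
manifold with closed range is always a twisted product.

\appendix
\section{Families of Szeg\H o projections}\label{app}

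\subsection{The Heisenberg calculus}\label{calculus}
Let $B$ be a compact cooriented contact 3-manifold with a smooth density. We
recall the facts which we need from \cite{BG,BSj,EM}. The sign $\equiv$ means
equality modulo smoothing operators, or modulo smooth families of them.

The Heisenberg operators $\Psi^m(B)$ form a filtered algebra which is closed
under adjoints. Functions have order zero, and vector fields tangent to the
contact planes have order one. The elements of $\Psi^0$ are bounded on all
Sobolev spaces $H^s$, and those of $\Psi^{-1}$ map $H^s$ to $H^{s+1/2}$. The
principal symbol of an element of $\Psi^0$ is given at each point by two
operators $\sigma_+,\sigma_-$ on the Fock space. It is multiplicative and its
kernel is $\Psi^{-1}$. The symbol of a function is its value.

Let $D=\bar Z+\mu Z$, $|\mu|<1$, be a strictly pseudoconvex structure on $B$,
embeddable or not. There are $S=S^*\in\Psi^0$ and $F\in\Psi^{-1}$ with
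\begin{equation}\label{parametrix}
DS\equiv0,\qquad FD\equiv1-S.
\end{equation}
Here $\sigma_-(S)=0$, and $\sigma_+(S)$ is the orthogonal projection onto the
kernel of $a-\mu a^*$, where $a$ is the annihilation operator belonging to
$\bar Z$. If $e_0$ is the unit vacuum vector, this kernel is spanned by
\begin{equation}\label{vacuum}
e_\mu=\exp\bigl(\tfrac12\mu a^{*2}\bigr)e_0,\qquad
\langle e_\mu,e_0\rangle=1,\qquad\|e_\mu\|^2=(1-|\mu|^2)^{-1/2}.
\end{equation}
The construction of $S$ and $F$ is symbolic, so they can be chosen to depend
smoothly on any parameters on which $\mu$ depends smoothly. The exact
projections need a global assumption.

\begin{lemma}\label{family}
Let $D(y)$ be a smooth compact family of such structures which satisfies
(\ref{gap}) uniformly. Then the orthogonal projections $\Pi(y)$ onto
$\ker D(y)$ form a smooth family with $\Pi\equiv S$. Moreover $1-\Pi=GD$ for a
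smooth family $G(y)\in\Psi^{-1}$.
\end{lemma}

\begin{proof}
By (\ref{parametrix}) we have $S^2\equiv S$, and $E=D(1-FD)=(1-DF)D$ is
smoothing. Consider the bounded non-negative operators
$$
T=(FD)^*FD+E^*E\equiv1-S.
$$
By Friedrichs' lemma, (\ref{gap}) holds on the maximal domain of $D$. Applying
it to $(1-FD)g$ for $g\in L^2$, we get
$$
\dist(g,\ker D)\le\|FDg\|+C\|Eg\|.
$$
Thus $\ker T=\ker D$, and the spectrum of $T$ lies in $\{0\}\cup[2r,\infty)$
for some $0<r<1$ independent of $y$. On the circle $|\zeta|=r$, the resolvent
$(\zeta-T)^{-1}$ is therefore a smooth family of bounded operators on $L^2$.

Put $Q=\zeta^{-1}S+(\zeta-1)^{-1}(1-S)$. Then $(\zeta-T)Q=1-R_1$ and
$Q(\zeta-T)=1-R_2$ with smooth families of smoothing operators $R_1$, $R_2$.
Hence
$$
(\zeta-T)^{-1}=Q+QR_1+R_2(\zeta-T)^{-1}R_1\equiv Q.
$$
Integration over the circle gives $\Pi\equiv S$. In the same way, the partial
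inverse
$$
T^+=-\frac1{2\pi i}\oint\zeta^{-1}(\zeta-T)^{-1}\,d\zeta
$$
is a smooth family in $\Psi^0$. Since $1-\Pi=T^+T$, we may take
$$
G=T^+\bigl((FD)^*F+E^*(1-DF)\bigr).\qedhere
$$
\end{proof}

\end{document}
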